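# Annular Dehn fillings and Möbius bands

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gordon and Wu proved that only three irreducible, ∂-irreducible, anannular 3-manifolds have a pair of annular Dehn fillings at distance four or more. We give a short proof. When Möbius bands are allowed to compete with annuli, a count of parallel edges shows that the core of each filling meets one of these surfaces just once. The three manifolds then come from graphs with one vertex and at most three edges.

## §1. Introduction

All 3-manifolds considered here are compact, connected and orientable. Suppose $T_0$ is a torus in the boundary of a 3-manifold $M$. An isotopy class $r$ of essential simple closed curves on $T_0$ is a *slope*. The *Dehn filling* $M(r)$ is the result of gluing a solid torus to $T_0$ with its meridian along $r$. The *distance* $\Delta(r_1,r_2)$ is the geometric intersection number of two slopes. As in [GW2], an annulus is *essential* if it is incompressible and ∂-incompressible. A 3-manifold is *annular* if it contains an essential annulus, and *anannular* otherwise.

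Gordon [Go] showed that two annular fillings of a hyperbolic manifold have distance at most 5. Gordon and Wu [GW1] found infinitely many examples with distance 3, and three link exteriors with distance 4 or 5. They later proved that there are no others [GW3]. Our purpose is to give a simpler proof of this last result.

**Theorem 1.1** (Gordon–Wu). *Let $M$ be an irreducible, ∂-irreducible, anannular 3-manifold, and let $r_1,r_2$ be slopes on a torus $T_0\subset\partial M$ with $\Delta=\Delta(r_1,r_2)\ge4$. If $M(r_1)$ and $M(r_2)$ are both annular, then either*

1. *$\Delta=4$ and $M$ is the Whitehead link exterior $M_1$; or*
2. *$\Delta=4$ and $M$ is the exterior $M_2$ of the 2-bridge link $3/10$; or*
3. *$\Delta=5$ and $M$ is the exterior $M_3$ of the $(-2,3,8)$ pretzel link.*

The proof in [GW3] starts from Gordon's bound and from the lemmas on intersection graphs in [GW1]. It sorts reduced graphs on an annulus into four types and examines each in turn. We use none of these results, and the bound $\Delta\le5$ comes out of the argument. Besides textbook 3-manifold topology, we quote only the existence of the examples. As in [GW3], it serves at the end to name the manifolds we find.

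**Theorem 1.2** ([GW1, Theorem 7.5]). *The manifolds $M_1,M_2,M_3$ are hyperbolic, and they have pairs of annular fillings at distances $4,4,5$ respectively.*

The argument runs as follows. In $M(r_\alpha)$ we take an essential annulus *or Möbius band* that meets the core of the filling in the least number $n_\alpha$ of points. The two surfaces intersect in graphs $G_1,G_2$. If $n_2>1$, minimality limits a family of parallel edges of $G_1$ to about $n_2/2$ edges when it is positive, and to about $n_2$ edges otherwise. There are at most $3n_1$ families, and each interior edge is positive in one of the graphs. Adding the two resulting inequalities disposes of the whole case $n_1,n_2>1$.

Several ingredients adapt known arguments, although we prove them all. The graphs and the parity rule come from [GLi] and [CGLS]. Lemmas 3.1 and 3.2 are versions of [Go, Lemma 2.1] and [GLi, Proposition 1.3]; see also [GW1, §2]. Graphs on one-sided surfaces appear in [JLOT] and [LOT], and Lemma 3.3 is their generalized S-cycle argument in our setting. Lemmas 2.3(2), 4.1 and 4.5 have antecedents in [GW3, Lemmas 2.6, 4.2 and 2.7] and [CGLS, Lemma 2.6.5]. The use of the jumping number, and the reconstruction of $M$ in Section 7, follow [GW1] and [GW3]. Valdez-Sánchez [V] simplified Gordon's theorem on punctured tori in a similar spirit, by sharpening a bound on parallel edges. The saving here comes from the choice of surfaces, the bound on boundary families in Proposition 4.6, and the count in Lemma 5.1.

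Section 2 sets up the graphs. Sections 3 and 4 bound the sizes of interior and boundary families. Section 5 excludes the generic case $n_1,n_2>1$, and Section 6 excludes $n_1=1<n_2$. Section 7 treats $n_1=n_2=1$ and finishes the proof.

## §2. Preliminary Lemmas

From now on $M,r_1,r_2$ satisfy the hypotheses of Theorem 1.1, and $\{\alpha,\beta\}=\{1,2\}$. In particular every incompressible annulus in $M$ is boundary parallel. Let $J_\alpha$ be the filling solid torus in $M(r_\alpha)$, and $K_\alpha$ its core.

A *spanning arc* of an annulus or Möbius band is a properly embedded arc that does not cut off a disk. Call a properly embedded annulus or Möbius band *essential* if its core has infinite order in the fundamental group of the manifold, and its spanning arcs are not homotopic rel endpoints into the boundary of the manifold. For annuli this agrees with the earlier definition, by the loop theorem and its version for ∂-compressions.

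Among all essential annuli and Möbius bands in $M(r_\alpha)$, let $A_\alpha$ meet $K_\alpha$ transversely in the least number $n_\alpha$ of points. We use minimality in this form:

> $(*)$ No essential annulus or Möbius band meets $K_\alpha$ in fewer than $n_\alpha$ components, each a point or an arc.

Indeed, a small isotopy turns each component into at most one transverse point.

**Lemma 2.1.** (1) *No solid torus $V\subset M$ meets $\partial M$ in an annulus that runs $k\ge2$ times around $V$. In particular $M$ contains no properly embedded Möbius band, and $n_\alpha\ge1$.*

(2) *A properly embedded Möbius band $A\subset M(r_\alpha)$ whose boundary is a component of $\partial A_\alpha$ is essential.*

*Proof.* (1) Consider the frontier annulus of $V$. If it compresses, it does so outside $V$, and $M$ has a lens space summand. If it is boundary parallel, this also happens outside $V$, and $M$ is a solid torus. Both are impossible.

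(2) The core of $A$ has infinite order, since $\partial A$ does. If $A$ is inessential, then the frontier annulus of $N(A)$ has a ∂-compressing disk $E$, necessarily outside $N(A)$. Then $N(A\cup E)$ is a solid torus whose frontier is a disk. So it has a meridian disk $D$ properly embedded in $M(r_\alpha)$, and $\partial D\cdot\partial A=\pm2$. But no arc of $D\cap A_\alpha$ is a spanning arc of $A_\alpha$. Each therefore has its ends on one component of $\partial A_\alpha$, with opposite signs. This gives $\partial D\cdot\partial A=0$, a contradiction. ∎

We may assume that $A_1\cap J_1$ and $A_2\cap J_2$ consist of meridian disks $u_i$ and $v_j$, numbered in order along the cores, and that each $\partial u_i$ meets each $\partial v_j$ in $\Delta$ points. Put $F_\alpha=A_\alpha\cap M$. Subject to all these conditions, choose transverse $F_1,F_2$ so that $F_1\cap F_2$ has as few components as possible.

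The graph $G_\alpha\subset A_\alpha$ has the meridian disks as vertices. Its edges are the arcs of $F_1\cap F_2$ that meet $T_0$. An edge is *interior* if both its ends are on $T_0$, and is a *boundary edge* otherwise. An endpoint on $\partial u_i\cap\partial v_j$ has *label* $j$ in $G_1$ and label $i$ in $G_2$. A *corner* is an arc of a vertex boundary between consecutive endpoints. We often extend edges and faces radially into $J_\beta$. Corners of $G_\alpha$ then become arcs of $K_\beta$, and cycles of $G_\beta$ become simple closed curves in $A_\beta$.

Identify the universal cover of $T_0$ with $\mathbb R^2$ so that the horizontal line $y=i$ covers $\partial u_i$ and the vertical line $x=j$ covers $\partial v_j$. The covering translations are then the vectors
$$(an_2,\,bn_1),\qquad b\equiv qa \pmod\Delta, \tag{2.1}$$
for some $q$ prime to $\Delta$, the *jumping number*. So two of the $\Delta$ points of $\partial u_i\cap\partial v_j$ that are $s$ steps apart on $\partial u_i$ are $\pm qs$ steps apart on $\partial v_j$. If $\Delta=4$ then $q\equiv\pm1$, and the four points have the same cyclic order on both circles, up to reversal.

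Transport along an interior edge identifies neighborhoods of its two ends in $T_0$. It preserves both axes and reverses orientation, so it has the form $(x,y)\mapsto(-x,y)$ or $(x,y)\mapsto(x,-y)$. In the first case the edge is *positive* in $G_1$ and *negative* in $G_2$. In the second case it is negative in $G_1$ and positive in $G_2$. This is the *parity rule*. An edge is negative in $G_\alpha$ exactly when it reverses the normal to $A_\alpha$ given by $K_\alpha$. Hence a cycle of $G_\alpha$ is one-sided exactly when it has an odd number of negative edges.

**Lemma 2.2.** *No component of $F_1\cap F_2$ bounds a disk in $F_\alpha$ or cuts off a disk from $F_\alpha$.*

*Proof.* Otherwise take such a disk $D$ with interior disjoint from $F_\beta$.

Suppose $D$ misses $T_0$. Since $A_\beta$ is essential, the curve $D\cap A_\beta$ also bounds or cuts off a disk in $A_\beta$. Replace that disk by $D$. The new surface retains a core and a spanning arc of $A_\beta$, so it is essential. It meets $K_\beta$ in fewer points, or else meets $F_\alpha$ in fewer components, contrary to our choices.

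So $D$ is bounded by a loop $e$ of $G_\alpha$ and one corner. If $n_\beta\ge2$, pushing $K_\beta$ across $D$ removes two points of $K_\beta\cap A_\beta$. If $n_\beta=1$, then $e$ is a one-sided loop in $G_\beta$ by the parity rule. In that case ∂-compressing $F_\beta$ along $D$ gives an annulus in $M$ from $T_0$ to $\partial A_\beta$, which is essential. ∎

Two edges are *parallel* in $G_\alpha$ if they cut off a band from $F_\alpha$. A *family* is a parallelism class. The band between consecutive edges of a family is a *bigon*, and by Lemma 2.2 its interior misses $F_\beta$. A vertex is *flat* if it has exactly two boundary families, and each of the two arcs of its boundary between them meets at most one end of one interior family.

**Lemma 2.3.** (1) *$G_\alpha$ has at most $3n_\alpha$ families. If it has $3n_\alpha$, then it has both interior and boundary edges.*

(2) *If every vertex of $G_\alpha$ has two nonparallel boundary edges, then every such pair forms a spanning arc of $A_\alpha$, and every vertex is flat.*

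(3) *If $n_\alpha=1$, then $G_\alpha$ has at most one positive and one negative family. If it also has at most one boundary family, then the ends of the families occur in the cyclic order negative, negative, positive, boundary, positive, with absent families omitted.*

*Proof.* (1) Cut $F_\alpha$ along one edge from each of the $f$ families. The pieces have total Euler characteristic $f-n_\alpha$, and each disk among them has at least three edges. So $f-n_\alpha\le2f/3$. Equality makes every piece a disk with three edges. Then some edge meets $\partial A_\alpha$, and the three edges of a piece cannot all be boundary edges.

(2) Choose such a pair at each vertex. If one of these disjoint arcs cuts off a disk, then an outermost one cuts off a disk containing no vertex, and its two edges are parallel. So they are all spanning arcs. They cut $A_\alpha$ into rectangles, each with half a vertex on two opposite sides and none inside. Flatness follows.

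(3) If $A_\alpha$ is an annulus, then $F_\alpha$ is a pair of pants and all loops are positive and parallel. Otherwise attach a disk $C$ to $F_\alpha$ along $\partial A_\alpha$, obtaining a Möbius band. The negative edges are spanning arcs of it. Two of them cut it into two rectangles, one of which misses $C$, so they are parallel. Each positive edge cuts off a disk containing $C$. These disks are nested and contain all the boundary edges. ∎

In Sections 3–6 we write $n=n_2$. The results of Sections 3 and 4, and Lemma 5.1, also hold with the indices 1 and 2 exchanged.

## §3. Interior families

Number the edges of an interior family of $G_1$ consecutively, so that $e_j$ has label $j$ at one end. Its label at the other end is $j+c$ if the family is negative, and $c-j$ if it is positive, for a constant $c$.

**Lemma 3.1.** *No two interior edges are parallel in both graphs.*

*Proof.* Otherwise choose such a pair whose bands in $F_1$ and $F_2$ have no third edge in common. The union of the two bands is properly embedded in $M$, so it is an annulus by Lemma 2.1(1). One of its boundary curves consists of a horizontal and a vertical segment, and so corresponds to a translation $(a,b)$ with $ab\ne0$. By the parity rule the other corresponds to $\pm(a,-b)$. Curves in these two classes cannot be disjoint. ∎

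**Lemma 3.2.** *A negative family of $G_1$ has at most $n$ edges. If it has $n$, then in $G_2$ they form disjoint essential two-sided cycles passing through all the vertices.*

*Proof.* Any $n$ consecutive edges of the family form disjoint cycles of positive edges in $G_2$, passing through all the vertices. Suppose one is inessential. An innermost such cycle bounds a disk $D\subset F_2$ with $k$ edges, and $k\ge2$ by Lemma 2.2.

Let $B\subset F_1$ be a band just containing the $n$ edges. Its ends are disjoint arcs on $T_0$, each meeting every vertical circle at most once. Extend them to disjoint circles, each meeting every vertical circle exactly once. These cut $T_0$ into two annuli. Transport along the edges is $(x,y)\mapsto(x,-y)$, so the arcs of $\partial D\cap T_0$ all lie in the same one, say $Z$, and $Z\cup B$ is a once-punctured torus.

On this torus $\partial D$ crosses the core of $Z$ exactly $k$ times, always in the same direction. In particular $\partial D$ is nonseparating. Thus $N(Z\cup B\cup D)$ is a solid torus around which $Z$ runs $k$ times, contradicting Lemma 2.1(1).

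Now suppose there are $n+1$ edges $e_1,\dots,e_{n+1}$. They form a subgraph of $G_2$ with Euler characteristic $-1$, so this subgraph has a disk face. By what we have shown, the face involves both $e_1$ and $e_{n+1}$. These two edges have the same end vertices, and their component is a theta graph or a figure eight. Its neighborhood in $A_2$ is orientable, hence planar. The only boundary curve of the neighborhood that runs along both edges is therefore the one parallel to $e_1\cup e_{n+1}$. So these edges are parallel in $G_2$, contradicting Lemma 3.1. ∎

**Lemma 3.3.** *No label occurs on two different edges of a positive family $E$ of $G_1$. Consequently $|E|\le n/2$, unless $|E|=(n+1)/2$ and one edge of $E$ is a one-sided loop in $G_2$.*

*Proof.* An edge of $E$ with equal labels is a one-sided loop in $G_2$, and $A_2$ has no two disjoint one-sided curves. So the second assertion follows from the first. For $n=1$ the first follows from Lemmas 2.3(3) and 3.1.

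Let $n\ge2$, and suppose two edges share a label. Then $i+j\equiv c\pmod n$ for some edges $e_i,e_j$ with $i<j$. This is immediate if $|E|\le n$, and otherwise the sums $i+j$ cover all residues. Moving inward, we may assume that $j=i+1$ or $j=i+2$. In the second case $e_{i+1}$ is a one-sided loop in $G_2$. Then $n\ge3$, since for $n=2$ the edge $e_i$ would be a second, disjoint one.

The band between $e_i$ and $e_j$ extends radially to a Möbius band $Q$. It contains the arc of $K_2$ from $v_i$ to $v_j$. It meets $A_2$ in the two-sided curve $\partial Q=e_i\cup e_j$ and, when $j=i+2$, in the core $e_{i+1}$.

Suppose $\partial Q$ is essential in $A_2$. Add to $Q$ the annulus in $A_2$ between $\partial Q$ and a component of $\partial A_2$. The resulting Möbius band is essential by Lemma 2.1(2). It meets $K_2$ in one arc and at most $n-2$ points, contradicting $(*)$.

Suppose $\partial Q$ bounds a disk in $A_2$. Then $j=i+1$, since otherwise $\partial Q$ is homotopic to the square of a core of $A_2$. Replace an annular neighborhood of $\partial Q$ in $A_2$ by the frontier of $N(Q)$, taken on the side where $Q$ lies. This changes $A_2$ only within a disk, so the new surface is essential. It meets $K_2$ in $n-2$ points, again a contradiction. ∎

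In particular every interior family of $G_1$ has at most $n$ edges. Call a positive family *large* if it has $(n+1)/2$ edges.

**Lemma 3.4.** *Suppose $n>1$ and $G_1$ has a large family. Then*

(1) *$G_1$ has at most $n_1$ large families;*

(2) *each negative family of $G_1$ has at most $n-1$ edges.*

*Proof.* Here $n$ is odd and $A_2$ is a Möbius band. All one-sided loops of $G_2$ are based at one vertex, say $v_0$. So each large family consists of one edge from $v_j$ to $v_{-j}$ for each $j=0,\dots,(n-1)/2$.

(1) Suppose there are more than $n_1$ large families. Interior families of $G_2$ have at most $n_1$ edges, so for each $j$ we can choose two of these edges that are not parallel in $G_2$. The chosen subgraph has $n$ vertices and $n+1$ edges, so it has a disk face. Its components are two-sided cycles of length two, together with two one-sided loops crossing at $v_0$. Every boundary curve of its neighborhood thus runs once along each edge of one chosen pair. So some chosen pair is parallel, a contradiction.

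(2) Suppose a negative family has $n$ edges, with labels $j$ and $j+c$. If $c\not\equiv0$, then $j+c\equiv-j$ for some $j\not\equiv0$. So $v_j$ and $v_{-j}$ are joined in $G_2$ by both a positive and a negative edge. This is a one-sided cycle disjoint from the loop at $v_0$, which is impossible.

If $c\equiv0$, two consecutive edges are essential two-sided loops in $G_2$, by Lemma 3.2. They bound an annulus in $A_2$. Their bigon extends radially to another annulus with the same boundary, containing an arc of $K_2$. Exchanging the two annuli gives a Möbius band that contradicts Lemma 2.1(2) and $(*)$. ∎

## §4. Boundary families

A *boundary bigon* is a bigon between two boundary edges. Let $\Gamma\subset T_0$ be the graph formed by the endpoints of the boundary edges and the corners of the boundary bigons of both $G_1$ and $G_2$. Its components are called *blocks*.

**Lemma 4.1.** *Each block lifts homeomorphically to $\mathbb R^2$.*

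*Proof.* The boundary edges and boundary bigons form a copy of $\Gamma\times I$ in $M$. A simple cycle of $\Gamma$ that is essential in $T_0$ would therefore give an essential annulus from $T_0$ to another component of $\partial M$. ∎

We identify a block with one of its lifts. Its *width* and *height* are the numbers of vertical and horizontal grid lines it meets. Two points of a block on different lines covering the same $\partial v_j$ belong to distinct edges that are *not parallel in $G_2$*. Otherwise the block would meet a translate of itself.

**Lemma 4.2.** *Suppose $n\ge2$, and two boundary bigons of $G_1$ have corners running from $\partial v_j$ to $\partial v_{j+1}$ in the positive $x$-direction. Then their edges at $v_j$ do not form a spanning arc of $A_2$.*

*Proof.* The two bigons extend radially to a rectangle $Q$ containing an arc of $K_2$. It meets $A_2$ in two opposite sides, $\gamma$ through $v_j$ and $\gamma'$ through $v_{j+1}$. Its other sides lie in $\partial M(r_2)$.

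Suppose $\gamma$ is a spanning arc. Then $\gamma'$ is not homotopic into $\partial M(r_2)$, so it is a spanning arc too. Together they cut $A_2$ into rectangles $R_1,R_2$. Each $Q\cup R_i$ is an annulus or Möbius band with spanning arc $\gamma$, and meets $K_2$ in at most $n-1$ components. By $(*)$, its core $a_i$ has finite order.

With suitable orientations $a_1a_2^{-1}$ is the core of $A_2$, so it or its square is a boundary curve of $A_2$. Let $N$ be the prime summand of $M(r_2)$ containing that curve. Since $\pi_1N$ is torsion free, the retraction $\pi_1M(r_2)\to\pi_1N$ kills $a_1$ and $a_2$. But it does not kill the boundary curve, a contradiction. ∎

**Lemma 4.3.** *Suppose a block $\mathcal B$ of height $h$ meets the lines $x=j$ and $x=j+n$, and $v_j$ is flat. Then*
$$kn_1\le h+g \tag{4.1}$$
*for some integer $k>\Delta/2$ with $k\equiv\pm q\pmod\Delta$, where $g$ is the number of interior edge endpoints on one of the two arcs between the boundary families of $v_j$. In particular $h\ge2n_1$.*

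*Proof.* Points of $\mathcal B$ on these two lines belong to different boundary families of $v_j$. The two families alternate along the line $x=j$. Consider an occurrence of the first that lies in $\mathcal B$. By (2.1), the occurrences of the second just above and below it lie in
$$\mathcal B+(-n,\,kn_1)\qquad\text{and}\qquad\mathcal B+(-n,\,-k'n_1),$$
where $k\equiv-q$ and $k+k'=\Delta$. As $k$ is prime to $\Delta$, one of $k,k'$ exceeds $\Delta/2$. The two cases are alike, so say $k$ does.

Going up the line, we pass from a point of $\mathcal B$ to a point of $\mathcal B+(-n,kn_1)$ in $g+1$ steps. Hence $kn_1\le(h-1)+(g+1)$. Finally $k\ge3$ and $g\le n_1$. ∎

**Lemma 4.4.** *Every block has width less than $2n_2$ and height less than $2n_1$.*

*Proof.* By symmetry, suppose a block $\mathcal B$ meets the lines $x=1,\dots,2n$. Then every vertex of $G_2$ has two nonparallel boundary edges, so Lemma 2.3(2) applies. If $n\ge2$, then $\mathcal B$ contains corners from $x=1$ to $x=2$ and from $x=n+1$ to $x=n+2$. This contradicts Lemma 4.2. So $n_2=1$, and the vertex $v$ of $G_2$ is flat.

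By Lemma 4.3 the height $h$ is at least $2n_1$. The same reasoning now shows that $n_1=1$ and that the vertex $u$ of $G_1$ is flat. Since $u$ has only two boundary families, $h=2$. Then (4.1) forces $k=3$ and $g=1$.

Thus $\Delta\le5$, and there is an interior edge. Since $\mathcal B$ is connected, it has at least three vertices. So $\Delta=5$ and $q\equiv\pm2$. By flatness, the ends of the interior edge are nonadjacent on both $\partial u$ and $\partial v$. This forces $q\equiv\pm1$, a contradiction. ∎

A *cap* is a disk face of a subgraph of $G_2$, bounded by one arc of $\partial A_2$, two sides of boundary edges, at most one side of an interior edge, and arcs on vertices. It is *empty* if there is no vertex in its interior.

**Lemma 4.5.** *If every vertex of $G_2$ has a boundary edge, then every cap is empty.*

*Proof.* Otherwise let $D$ be a cap containing the least positive number of vertices, and let $v$ be one of them. A loop at $v$ would bound a disk missing $\partial A_2$. Such a disk can contain no vertex, so there is no loop, by Lemma 2.2. Two boundary edges at $v$ bound a cap in $D$ that omits $v$. This cap is empty, so they are parallel.

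Fix a boundary edge $e$ at $v$, and let $f$ be an interior edge at $v$. Then $e$, $f$ and a boundary edge at the other end of $f$ bound a cap in $D$ that omits $v$. This cap is also empty. If two interior edges have their caps on the same side of $e$, then one lies in the cap of the other, so they are parallel.

Thus $v$ has at most two interior families. Its one boundary family therefore has at least $(\Delta-2)n_1\ge2n_1$ edges, contradicting Lemma 4.4. ∎

**Proposition 4.6.** *Suppose a boundary family $E$ of $G_1$ has more than $n$ edges. Then $|E|=n+1$, $n\ge3$, and $G_2$ has no loops. In particular every boundary family of $G_1$ has at most $4n/3$ edges.*

*Proof.* By Lemma 4.4, $n\ge2$. Number the edges of $E$ consecutively, with $e_j$ at $v_j$. Every vertex of $G_2$ has a boundary edge, so all caps are empty. The edges $e_1,e_{n+1}$ are not parallel in $G_2$, so they form a spanning arc $\gamma$. By Lemma 4.2 there is no edge $e_{n+2}$.

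Cut $A_2$ along $\gamma$ to get a rectangle with half of $v_1$ on two opposite sides. A loop joining the two halves would cut the rectangle into two caps, one containing $v_2$. Any other loop would bound a disk containing no vertex. So $G_2$ has no loops.

Suppose $n=2$. The interior edges at either half of $v_1$ all go to $v_2$, and are parallel. Any other boundary edge at $v_1$ bounds a cap with $e_1$ or $e_3$, and so is parallel to it. Thus $v_1$ is flat, and the block of $E$ contradicts Lemmas 4.3 and 4.4. ∎

## §5. The generic case

Let $p_\alpha$ be the number of positive edges of $G_\alpha$, and let $b$ be the number of boundary edges. Counting endpoints on $T_0$ and using the parity rule, we have
$$2p_1+2p_2+b=\Delta n_1n_2. \tag{5.1}$$

**Lemma 5.1.** *If $n_2>1$, then*
$$2p_1+p_2+\tfrac34b\le3n_1n_2,$$
*and equality implies $p_1=0<p_2$.*

*Proof.* Let $G_1$ have $\pi$ positive, $\nu$ negative and $\mu$ boundary families, so that $\pi+\nu+\mu\le3n_1$.

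First suppose no family is large. Lemmas 3.2 and 3.3 and Proposition 4.6 give
$$2p_1\le\pi n,\qquad p_2\le\nu n,\qquad \tfrac34b\le\mu n,$$
and the inequality follows. If equality holds, then by Lemma 2.3(1) there are both interior and boundary edges. A boundary family has exactly $4n/3$ edges, so $n=3$. A positive family would have exactly $3/2$ edges, so $p_1=0<p_2$.

Now suppose some family is large. Then $G_2$ has a loop, so Lemma 3.4 and Proposition 4.6 give
$$2p_1\le\pi n+n_1,\qquad p_2\le\nu(n-1),\qquad b\le\mu n.$$
By (5.1), $4n_1n\le3n_1n+n_1+\nu(n-2)$, whence $\nu>n_1$. Therefore
$$2p_1+p_2+b\le3n_1n+n_1-\nu<3n_1n.\qquad∎$$

**Proposition 5.2.** *Either $n_1=1$ or $n_2=1$.*

*Proof.* Otherwise add the inequality of Lemma 5.1 to the one with the indices exchanged. By (5.1) the sum is $\frac32\Delta n_1n_2\le6n_1n_2$. Since $\Delta\ge4$, both inequalities are equalities. Then $p_1=0<p_2$ and $p_2=0<p_1$, which is absurd. ∎

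## §6. Graphs with $n_1=1$ and $n_2>1$

**Proposition 6.1.** $n_1=n_2=1$.

*Proof.* By Proposition 5.2 we may suppose that $G_1$ has a single vertex $u$. Assume $n\ge2$.

*Case 1: $u$ has more than one boundary family.* Then $u$ is flat, by Lemma 2.3(2). Its boundary families have sizes $w,w'$ with $w+w'\ge(\Delta-2)n\ge2n$. So every vertex of $G_2$ has a boundary edge.

By Lemma 4.4 no two boundary edges are parallel in $G_2$. By Lemma 4.5, any two at the same vertex therefore form a spanning arc. Lemma 4.2 now shows that each of the $n$ annuli of $T_0-\partial F_2$ contains at most one corner of a boundary bigon of $G_1$. Hence $w+w'-2\le n$.

It follows that $n=2$, $\Delta=4$ and $w+w'=4$, with two interior endpoints on each side of $u$. By Proposition 4.6, $w=w'=2$. But then the corners of the two boundary bigons are four steps apart on $\partial u$. So they lie in the same annulus, a contradiction.

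*Case 2: $u$ has at most one boundary family.* Let $s,t,w\ge0$ be the sizes of its positive, negative and boundary families; see Lemma 2.3(3). Then
$$\Delta n=2s+2t+w,\qquad 2s\le n+1,\qquad t\le n,\qquad w\le n+1.$$
If $2s=n+1$, then $G_2$ has a loop and $w\le n$. So in any case $2s+w\le2n+1$. This forces $t=n$, $\Delta=4$ and $2s+w=2n$. Note that $0<s<n$.

By Lemma 2.3(3), the $2n$ endpoints of the negative family are consecutive on $\partial u$. They are followed by $s$ positive endpoints, $w$ boundary endpoints and $s$ positive endpoints. Among these last $2n$ endpoints, the first belongs to a positive edge $f$, and the $(n+1)$st to a boundary edge $e$. The two have the same label $j$, and they are adjacent among the four points of $\partial u\cap\partial v_j$.

By Lemma 3.2, the negative family forms disjoint essential two-sided cycles through all the vertices of $G_2$. Let $C$ be the one through $v_j$. Since $\Delta=4$, the ends of $e$ and $f$ are also adjacent on $\partial v_j$, so they leave $C$ on the same side. Because $e$ is a boundary edge, the complementary region on that side is an annulus between $C$ and $\partial A_2$.

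Thus $f$ lies in this annulus, with both ends on $C$. It forms a two-sided cycle with a path in $C$, so it is positive in $G_2$. This contradicts the parity rule. ∎

## §7. Graphs with $n_1=n_2=1$

Denote the vertices by $u$ and $v$. By Section 3 and Lemma 4.4, every family is now a single edge. By Lemma 2.3, each graph has at most one loop of each sign, and a graph with more than one boundary edge is flat at its vertex. Since $\Delta\ge4$, only three cases remain:

- **(a)** one loop and two boundary edges, with $\Delta=4$;
- **(b)** two loops and no boundary edge, with $\Delta=4$;
- **(c)** two loops and one boundary edge, with $\Delta=5$.

In (a) the loop crosses a spanning arc once, so it is a core of each $A_\alpha$. We index the graphs so that it is positive in $G_1$. Then $A_1$ is an annulus and $A_2$ is a Möbius band. In (b) and (c) each graph has a loop of each sign, so both surfaces are Möbius bands, and the graphs are described by Lemma 2.3(3). In every case $F_1$, with its edges, is determined up to homeomorphism.

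Let $X$ be a regular neighborhood of $T_0\cup F_1$ in $M$, and let $F_2'$ be the component of $F_2\cap X$ containing $\partial v$.

**Lemma 7.1.** *In each of the three cases, $X$ together with its frontier and $F_2'$ is determined up to homeomorphism.*

*Proof.* The manifold $X$ is the union of a collar of $T_0$ and the $I$-bundle over $F_1$ with orientable total space. The surface $F_2'$ is the union of a collar of $\partial v$ and the part of this bundle lying over the edges.

It remains to specify how $\partial v$ joins up the $\Delta$ edge endpoints across the annulus $T_0-\partial u$. This is determined by $q$ modulo $\Delta$, up to Dehn twists along $r_1$, and these extend over the collar. Reflection of the $I$-fibers also extends over $X$, and changes $q$ to $-q$.

If $\Delta=4$ then $q\equiv\pm1$. In case (c) the boundary edge is adjacent on $\partial u$ to the two ends of one loop, and on $\partial v$ to the two ends of the other. Hence $q\equiv\pm2$. ∎

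**Proposition 7.2.** *In each of the three cases, $M$ is determined up to homeomorphism.*

*Proof.* In (b) and (c) the frontier of $X$ is the annulus doubly covering $A_1$, with a tube attached. So it is a twice-punctured torus. Let $D$ be the face of $G_2$ between the two loops. It is a disk with three corners, and its interior misses $F_1$. Put $Y=X\cup N(D)$, which is determined by Lemma 7.1.

The attaching curve of $N(D)$ runs over the tube three times, so it is nonseparating. The frontier of $Y$ is therefore an annulus. Its boundary curves are parallel to $\partial A_1$, so it is incompressible, and hence boundary parallel. Since $Y$ contains $T_0$, the parallelism lies outside $Y$. Thus $M\cong Y$.

In (a) the frontier of $X$ is a four-punctured sphere. The graph $G_2$ has two faces, each a disk meeting $\partial A_2$ in one arc. Let $Y$ be the union of $X$ with neighborhoods of these faces. Then $Y\cong X$, and the frontier $Z$ of $Y$ is that of $X$ cut along two arcs. By Lemma 7.1 the pair $(Y,Z)$ is determined.

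The curve $\partial A_2$ crosses each component of $\partial A_1$ once. So each of the four punctures carries one end of an arc, and $Z$ is an annulus. For the same reason $P=Y\cap(\partial M-T_0)$ is a twice-punctured torus.

Now $X$ is $T_0\times I$ with a 1-handle attached, so it is ∂-reducible. Therefore $M\not\cong Y$, and $Z$ is not boundary parallel. So $Z$ compresses, and the two curves of $\partial Z=\partial P$ bound disks in $\partial M$. These disks lie outside $P$, since $P$ is not planar. With $Z$ they form a sphere, which bounds a ball outside $Y$. Thus $M$ is $Y$ with a 2-handle attached along $Z$. ∎

We can now prove the main theorem.

**Theorem 1.1.** *If an irreducible, ∂-irreducible, anannular 3-manifold $M$ has two annular Dehn fillings at distance $\Delta\ge4$, then either $\Delta=4$ and $M$ is $M_1$ or $M_2$, or $\Delta=5$ and $M$ is $M_3$.*

*Proof.* By Proposition 6.1, one of the cases (a), (b), (c) holds. So $\Delta\le5$. By Proposition 7.2, at most two manifolds occur with $\Delta=4$ and at most one with $\Delta=5$.

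By Theorem 1.2, $M_1$ and $M_2$ occur with $\Delta=4$, and $M_3$ occurs with $\Delta=5$. Finally, $M_1$ and $M_2$ are not homeomorphic. Their links have linking numbers $0$ and $\pm3$, so the quotient of the first homology by the image of either boundary torus is $\mathbb Z$ for $M_1$ and $\mathbb Z/3$ for $M_2$. The list is therefore complete. ∎

## References

[CGLS] M. Culler, C. McA. Gordon, J. Luecke and P. B. Shalen, *Dehn surgery on knots*, Ann. of Math. 125 (1987), 237–300.

[Go] C. McA. Gordon, *Boundary slopes of punctured tori in 3-manifolds*, Trans. Amer. Math. Soc. 350 (1998), 1713–1790.

[GLi] C. McA. Gordon and R. A. Litherland, *Incompressible planar surfaces in 3-manifolds*, Topology Appl. 18 (1984), 121–144.

[GW1] C. McA. Gordon and Y.-Q. Wu, *Toroidal and annular Dehn fillings*, Proc. London Math. Soc. 78 (1999), 662–700.

[GW2] C. McA. Gordon and Y.-Q. Wu, *Annular and boundary reducing Dehn fillings*, Topology 39 (2000), 531–548.

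[GW3] C. McA. Gordon and Y.-Q. Wu, *Annular Dehn fillings*, Comment. Math. Helv. 75 (2000), 430–456.

[JLOT] G. T. Jin, S. Lee, S. Oh and M. Teragaito, *$P^2$-reducing and toroidal Dehn fillings*, arXiv:math/0011057.

[LOT] S. Lee, S. Oh and M. Teragaito, *Reducing Dehn fillings and small surfaces*, arXiv:math/0303156.

[V] L. G. Valdez-Sánchez, *Toroidal and Klein bottle boundary slopes*, Topology Appl. 154 (2007), 584–603.
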